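\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\title{Short proofs of Szehr's eigenvalue estimates for the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O.~Szehr expressed the largest possible resolvent norm of a contraction with given minimal polynomial as the norm of an explicit triangular matrix. We prove this theorem with two finite telescoping sums, which give the matrix and the inequality together. The proof uses no dilation, interpolation theorem, residue calculus or passage to a limit. We also give a short proof of Szehr's companion estimate for power-bounded matrices, by applying Parseval's identity to the resolvent itself. This improves the estimate throughout the closed unit disk. On the unit circle its constant drops from $\sqrt{16e-4}$ to $e$.
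\end{abstract}

\tableofcontents

\section{Introduction}

This article gives elementary proofs of the two bounds of the type
\[
\|(\zeta-A)^{-1}\|\leq\Phi(\zeta,m)
\]
obtained by Szehr in \cite{Sz}, where $m$ is the minimal polynomial of the matrix $A$. Section~\ref{contractions} treats the main result \cite[Theorem III.2]{Sz}, the optimal bound for Hilbert space contractions. Section~\ref{power} treats the bound for power-bounded matrices \cite[Theorem IV.1]{Sz}. Both are proved in full generality, and neither proof relies on the other.

For contractions, the proof in \cite{Sz} has two separate parts. The inequality comes from von Neumann's inequality and Sarason's interpolation theorem. The matrix entries come from contour integrals and a summation identity for their residues, with multiple zeros of $m$ reached by continuity. The later papers \cite{SZ1,Fo} quote the result. The inequality alone also has an older proof, due to Sz.-Nagy \cite{Na} following Pt\'ak \cite{Pt1}; see \cite{PY1,Pt2}, and \cite{Yo} for explicit extremal matrices. There the isometry $x\mapsto((1-A^*A)^{1/2}A^kx)_{k\geq0}$ embeds $A$ into a backward shift $S$, and $\ker m(S)$ is then identified with a sum of model spaces. The entries of the resolvent remain to be computed afterwards.

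We keep the idea of that isometry, but replace the infinite sequence of powers by finitely many rational functions. The gain is that a single scalar identity (Lemma~\ref{first}) then does two jobs. Projected to the model space it gives the entries, and evaluated at $A$ it transfers the bound to $A$. The proof of the explicit bound involves only finite matrices.

For power-bounded matrices, the proofs in \cite{Sz,SZ2} follow Nikolski \cite{Ni}. They reduce the problem to interpolation in the Wiener algebra, construct an interpolating function and compute its $H_2$-norm. We borrow from them a rescaled Blaschke product and a Cauchy--Schwarz step, but apply these on the dual side, to the resolvent. (Duality for such interpolation problems is studied in \cite{SZ3}.) No interpolating function is then needed. Section~\ref{chains} records the consequence for Markov chains.

\section{Preliminaries}

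\subsection{Notation}

Throughout, $A$ is a complex $n\times n$ matrix with spectrum $\sigma(A)$ and minimal polynomial $m=\prod_{i=1}^N(z-\lambda_i)$. The $\lambda_i$ may repeat and their order is arbitrary. The open unit disk is $\D$. We write $\|\cdot\|_\infty$ for the largest singular value, and $\|\cdot\|_2$ for both the Euclidean norm of a vector and the Frobenius norm of a matrix. Put
\[
B_k(z)=\prod_{i=1}^{k}\frac{z-\lambda_i}{1-\bar\lambda_iz}\quad(0\leq k\leq N),\qquad B=B_N.
\]
Empty products equal $1$.

\subsection{The model space and its operator}

Let $\sigma(A)\subset\D$. Set $s_k=(1-|\lambda_k|^2)^{1/2}$ and $e_k=s_kB_{k-1}/(1-\bar\lambda_kz)$ for $1\leq k\leq N$, so that
\begin{equation}\label{rel}
(1-\bar\lambda_kz)\,e_k=s_kB_{k-1},\qquad (z-\lambda_k)\,e_k=s_kB_k.
\end{equation}
These rational functions have no poles in $\overline{\D}$. They can therefore be evaluated at $A$, and $B(A)=0$.

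The Hardy space $H_2$ is needed only to state the theorem in its original form. Let $P_B$ be the orthogonal projection onto $K_B=H_2\ominus BH_2$. The \emph{model operator} is the contraction $M_Bf=P_B(zf)$ on $K_B$. The $e_k$ form the Malmquist--Walsh orthonormal basis of $K_B$. Indeed, the unit vector $s_k/(1-\bar\lambda_kz)$ spans the orthogonal complement of the functions vanishing at $\lambda_k$, and multiplication by $B_{k-1}$ is isometric. Hence $B_{k-1}H_2=\C e_k\oplus B_kH_2$ for each $k$.

\section{Hilbert space contractions}\label{contractions}

\begin{theorem}[{\cite[Theorem III.2]{Sz}}]\label{main}
Let $\|A\|_\infty\leq1$, $\sigma(A)\subset\D$ and $\zeta\in\C\setminus\sigma(A)$. Define the $N\times N$ matrix $R$ by
\[
R_{ij}=\begin{cases}
0&\text{if }i<j,\\[1mm]
\dfrac1{\zeta-\lambda_i}&\text{if }i=j,\\[3mm]
\displaystyle\frac{s_i}{\zeta-\lambda_i}\,\frac{s_j}{\zeta-\lambda_j}\prod_{\mu=j+1}^{i-1}\frac{1-\bar\lambda_\mu\zeta}{\zeta-\lambda_\mu}&\text{if }i>j.
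\end{cases}
\]
Then $R$ is the matrix of $(\zeta-M_B)^{-1}$ in the Malmquist--Walsh basis, and
\[
\|(\zeta-A)^{-1}\|_\infty\leq\|R\|_\infty=\|(\zeta-M_B)^{-1}\|_\infty.
\]
\end{theorem}

Optimality can be read off from $R$. The minimal polynomial of a matrix is the least common denominator of the entries of its resolvent. Each $m(\zeta)R_{ij}$ is a polynomial in $\zeta$, and $m(\zeta)R_{N1}$ has no zero in $\D$. So the contraction $M_B$ has minimal polynomial $m$, and it attains the bound for every $\zeta$. In dimension $n>N$ the same holds for $M_B\oplus\lambda_1I_{n-N}$. The coefficient of $\zeta^{-2}$ in the expansion of $R$ at infinity is the extremal matrix of \cite[Proposition III.5]{Sz}. It is lower triangular, with
\[
(M_B)_{ii}=\lambda_i,\qquad (M_B)_{ij}=s_is_j\prod_{\mu=j+1}^{i-1}(-\bar\lambda_\mu)\quad(i>j).
\]

\subsection{Two telescoping sums}

We keep the assumptions of Theorem~\ref{main}. Both lemmas are forms of the classical Christoffel--Darboux identity for the $e_k$. A matrix telescoping like the second one is also familiar from the treatment of the Schur--Cohn test by Pt\'ak and Young \cite{PY2}.

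\begin{lemma}\label{first}
For each $j$ there is a constant $c$ such that
\begin{equation}\label{key}
(\zeta-z)\sum_{i=1}^NR_{ij}\,e_i=e_j-cB.
\end{equation}
\end{lemma}

\begin{proof}
For $i\geq j$ put $c_i=\frac{s_j}{\zeta-\lambda_j}\prod_{\mu=j+1}^{i}\frac{1-\bar\lambda_\mu\zeta}{\zeta-\lambda_\mu}$. Writing $\zeta-z=(\zeta-\lambda_j)-(z-\lambda_j)$ and using \eqref{rel}, we get
\[
(\zeta-z)R_{jj}\,e_j=e_j-c_jB_j.
\]
For $i>j$ we have $R_{ij}=s_ic_{i-1}/(\zeta-\lambda_i)$ and
\[
s_i^2(\zeta-z)=(\zeta-\lambda_i)(1-\bar\lambda_iz)-(1-\bar\lambda_i\zeta)(z-\lambda_i),
\]
so \eqref{rel} gives
\[
(\zeta-z)R_{ij}\,e_i=c_{i-1}B_{i-1}-c_iB_i.
\]
Summing over $i\geq j$ proves \eqref{key} with $c=c_N$.
\end{proof}

\begin{lemma}\label{second}
Let $D=(1-A^*A)^{1/2}$. For $x\in\C^n$ let $V(x)$ be the $n\times N$ matrix with columns $De_1(A)x,\dots,De_N(A)x$. Then $\|V(x)\|_2=\|x\|_2$.
\end{lemma}

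\begin{proof}
Put $u=e_k(A)x$. By \eqref{rel},
\[
\|B_{k-1}(A)x\|_2^2-\|B_k(A)x\|_2^2
=\frac{\|u-\bar\lambda_kAu\|_2^2-\|Au-\lambda_ku\|_2^2}{1-|\lambda_k|^2}
=\|u\|_2^2-\|Au\|_2^2=\|Du\|_2^2,
\]
since the mixed terms cancel. Sum over $k$ and use $B_0(A)=1$, $B_N(A)=0$.
\end{proof}

\subsection{The entries and the bound}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying $P_B$ to \eqref{key} gives $(\zeta-M_B)\sum_iR_{ij}e_i=e_j$ for all $j$. Thus $\zeta-M_B$ is invertible and its inverse has matrix $R$.

Now let $x\in\C^n$ and $y=(\zeta-A)^{-1}x$. Evaluating \eqref{key} at $A$ and applying the result to $y$ gives $\sum_iR_{ij}\,e_i(A)x=e_j(A)y$ for all $j$. Hence $V(x)R=V(y)$, and by Lemma~\ref{second}
\[
\|y\|_2=\|V(x)R\|_2\leq\|V(x)\|_2\,\|R\|_\infty=\|x\|_2\,\|R\|_\infty.\qedhere
\]
\end{proof}

\section{Power-bounded operators}\label{power}

In this section $\|\cdot\|$ is any norm on the space of $n\times n$ matrices. Power-boundedness forces $\sigma(A)\subset\overline{\D}$, and eigenvalues on the unit circle are allowed.

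\begin{theorem}\label{pb}
Let $\sup_{k\geq0}\|A^k\|\leq C<\infty$ and $\zeta\in\overline{\D}\setminus\sigma(A)$. With $d=\min_i|1-\bar\lambda_i\zeta|$,
\begin{equation}\label{new}
\|(\zeta-A)^{-1}\|\leq\frac{NC}{d^{1/2}\,(N-N|\zeta|^2+d|\zeta|^2)^{1/2}}\cdot\frac{e}{|B(\zeta)|}.
\end{equation}
For $|\zeta|>1$ one has $\|(\zeta-A)^{-1}\|\leq C/(|\zeta|-1)$.
\end{theorem}

Under the same hypotheses, the bound of \cite[Theorem IV.1]{Sz} on $\overline{\D}$ is
\begin{equation}\label{old}
\frac{2NC}{d^{1/2}\,(2N-2N|\zeta|^2+d|\zeta|^2)^{1/2}}\left(\frac{4e}{|B(\zeta)|^2}-1\right)^{1/2}.
\end{equation}
Since $|B(\zeta)|\leq1$, the last factor is at least $\sqrt{4e-1}/|B(\zeta)|$. Enlarging $d|\zeta|^2$ to $2d|\zeta|^2$ then shows that \eqref{old} is at least $\sqrt{8e-2}/e>1.6$ times the right side of \eqref{new}. So Theorem~\ref{pb} contains Szehr's result. For $|\zeta|=1$ it reads
\begin{equation}\label{circle}
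\|(\zeta-A)^{-1}\|\leq\frac{eNC}{\min_i|\zeta-\lambda_i|}.
\end{equation}
In place of $e$, the constant is $\sqrt{16e-4}\approx6.28$ in \cite{Sz} and $\frac32\sqrt{e^2-1}\approx3.79$ in \cite[Theorem 8]{SZ2}.

The proof cancels the poles of the resolvent without changing its modulus on a circle of radius $\rho>1$, where the Neumann series controls it.

\begin{proof}[Proof of Theorem~\ref{pb}]
The series $(z-A)^{-1}=\sum_{k\geq0}A^kz^{-k-1}$, valid for $|z|>1$, gives the last assertion. Let $\zeta\in\overline{\D}\setminus\sigma(A)$, so that $0<d\leq2$. Choose a linear functional $\varphi$ of norm $1$ with $\varphi((\zeta-A)^{-1})=\|(\zeta-A)^{-1}\|$. Put $h=d/(2N)$, $\rho=e^h$ and
\[
f(z)=\varphi\big((z-A)^{-1}\big),\qquad\Theta(z)=\prod_{i=1}^N\frac{z-\lambda_i}{\rho-\bar\lambda_iz/\rho}.
\]
Since $m(A)=0$, the function $mf$ is a polynomial. So $\Theta f=\sum_{k\geq0}a_kz^k$ is holomorphic for $|z|<\rho^2$. On the circle $|z|=\rho$ we have $|\Theta|=1$, and Parseval's identity for $\Theta f$ and for $f$ gives
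\[
\sum_{k\geq0}|a_k|^2\rho^{2k}=\sum_{k\geq0}|\varphi(A^k)|^2\rho^{-2k-2}\leq\frac{C^2}{\rho^2-1}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\Theta(\zeta)|^2\,\|(\zeta-A)^{-1}\|^2=\Big|\sum_{k\geq0}a_k\zeta^k\Big|^2\leq\frac{C^2}{(\rho^2-1)(1-|\zeta|^2/\rho^2)}.
\end{equation}
Both $\rho^2-1$ and $\rho-1/\rho$ are at least $2h=d/N$. Hence the denominator in \eqref{cs} equals
\[
(1-|\zeta|^2)(\rho^2-1)+|\zeta|^2(\rho-1/\rho)^2\geq\frac{d}{N^2}\,(N-N|\zeta|^2+d|\zeta|^2).
\]
It remains to show that $|B(\zeta)/\Theta(\zeta)|\leq e$. With $w=\bar\lambda_i\zeta$, and because $2/d\geq1$, the $i$-th of the $N$ factors of this quotient satisfies
\[
\left|\frac{\rho-w/\rho}{1-w}\right|
=\left|\cosh h+\frac{1+w}{1-w}\sinh h\right|
\leq\cosh h+\frac2d\sinh h
\leq\cosh\frac{2h}d+\sinh\frac{2h}d=e^{1/N}.\qedhere
\]
\end{proof}

\section{Sensitivity of Markov chains}\label{chains}

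The smaller constant passes to the application in \cite[Section V]{Sz}. Let $T$ be a stochastic matrix on $\C^n$ or a quantum channel on the $n\times n$ matrices, and let $\nu=n$ or $\nu=n^2$ respectively. Suppose that $T$ has a unique stationary state, with spectral projection $T^\infty$. The condition numbers considered in \cite{Sz} are norms of restrictions of $Z=(1-T+T^\infty)^{-1}$, taken with respect to the $\ell_1$-norm or the trace norm. For $k\geq1$ the map $(T-T^\infty)^k=T^k-T^\infty$ has induced norm at most $2$. Applying \eqref{circle} to $A=T-T^\infty$ at $\zeta=1$ therefore gives
\[
\|Z\|_{1\to1}\leq\frac{2e\,\nu}{\min_{\lambda\in\sigma(T-T^\infty)}|1-\lambda|},
\]
with $2e$ in place of $2\sqrt{16e-4}$. For classical chains a better constant is known from arguments specific to stochastic matrices, as discussed in \cite{Sz}.

\end{document}
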